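\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Geographic Averaging without Routes: Near-Optimal Time and Energy under Adversarial Link Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast averaging algorithms for sensor networks, such as geographic gossip and path averaging, send packets along routes, and their guarantees assume that the routes work. Nearest-neighbor gossip tolerates a changing topology, but on $n$ nodes it needs about $n$ time slots and $n^2$ transmissions. We show that speed and robustness can be had together. On a grid or a random geometric graph, let an oblivious adversary choose the working links anew in every slot, subject only to keeping a fixed fraction of the links across every cut. Nodes are never told which links work. We give an algorithm with which, with high probability, every node learns the \emph{exact} average after $\Ot(\sqrt n)$ slots and $\Ot(n)$ transmissions of short packets. Both bounds are optimal up to polylogarithmic factors, even in a network with no failures. If the working links are only required to satisfy a planar isoperimetric inequality, a simpler algorithm still achieves the same time. The analysis rests on a structural fact: however the links change, the boundary of a flooded region is almost free of working links at most times and at all scales.
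\end{abstract}

\section{Introduction}

Suppose that $n$ sensors are spread over a planar region, and that each of them must learn the average of all their readings. Two resources are at stake. Information has to cross the region, which takes about $\sqrt n$ hops, and every sensor has to be heard from, which takes about $n$ transmissions. If the links are reliable, summing along a spanning tree meets both bounds. Gossip algorithms are studied because wireless links are not reliable. Repeated averaging between neighbors needs no fixed structure, and it converges however the topology changes, provided that the network stays connected~\cite{Boyd,NOOT}. It is also slow, taking about $n$ time slots and $n^2$ transmissions on planar networks.

Dimakis, Sarwate and Wainwright~\cite{DSW} showed that sensors that know their positions can do better. Their geographic gossip algorithm averages distant pairs of nodes through greedy routing and uses about $n^{1.5}$ transmissions. Averaging along the whole route lowers this to about $n$~\cite{Path}. These gains rely on the network holding still while a packet travels out and back. If the route breaks in between, one party has updated its value and the other has not, so the sum is corrupted. Acknowledgments do not cure this, since the last one can be lost as well. Acceleration by momentum is similarly tied to networks that are fixed or change slowly~\cite{Olshevsky,Kovalev,Wave}.

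This paper asks whether the efficiency of a spanning tree can be achieved when the links are controlled by an adversary. Some restriction is necessary, because an adversary that only has to keep a grid connected can reduce it to a path. We require that each cut keep a fixed fraction of its links. This permits long walls that separate physical neighbors, and the walls may appear, move and vanish on any time scale. No link is guaranteed ever to work again, and no statistical model is assumed. We prove that such failures cost only polylogarithmic factors in time and in energy, even when the average must be computed exactly.

The algorithm merges partial sums over regions of doubling size, and it communicates by local floods in place of routes. A node hands over its partial sum at a random time, after testing its connection to the recipient on all time scales. A few handovers are nevertheless left in doubt. Most of the analysis goes into showing that they are rare enough, in every region, to be settled by wider floods.

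Section~\ref{SecModel} defines the model, presents the algorithm and the results, and compares them with earlier work. Section~\ref{SecFloods} develops the properties of floods that we need. Section~\ref{SecExpand} treats the simpler problem of optimal time alone, and Section~\ref{SecMain} proves the main theorem.

\section{Problem formulation and main results}
\label{SecModel}

\subsection{Problem statement}

\subsubsection{Distributed averaging}
Each node $v$ of a set $V$ of size $n$ has a distinct identifier of $O(\log n)$ bits and an integer $0\le x_v<2^b$, where $1\le b\le n$. Every node must output the sum $X=\sum_v x_v$, and hence the average $X/n$. Real readings in $[0,1)$ are averaged to accuracy $\epsilon$ by taking $b=\lceil\log_2\epsilon^{-1}\rceil$. The phrase ``with high probability'' means with probability at least $1-n^{-C}$, for any desired constant $C$.

\subsubsection{Graph topologies}
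The nodes lie in an $L\times L$ array of cells, with $L\ge2$, and each cell contains between $1$ and $\lambda$ nodes. Thus $L\le\sqrt n$. The \emph{distance} between two nodes is the $\ell_\infty$ distance between their cells. We assume that the undirected graph $G$ of potential links joins all nodes that lie in the same cell or in cells sharing a side, and joins no nodes at distance greater than $3$. The grid has this form with $\lambda=1$. So does the random geometric graph, with $\lambda=O(\log n)$ (see Corollary~\ref{CorRGG}).

\subsubsection{Link failures}
Time is divided into synchronous slots. In slot $t$, some links of $G$ \emph{work}, in both directions, and the others do not. The sequence of working sets is arbitrary. It may depend on the graph, the inputs and the algorithm, but not on the algorithm's coin tosses. For $A\subseteq V$, let $\partial A$ be the set of links of $G$ with exactly one end in $A$, and let $\partial_tA$ be the set of those that work in slot $t$.

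\begin{definition}
The failures are \emph{$\alpha$-cut-preserving} if
\begin{align}
|\partial_tA|\ge\alpha\,|\partial A|\qquad\text{for all $t$ and all $A\subseteq V$.}\tag{C}
\end{align}
The network is \emph{$\beta$-expanding} if
\begin{align}
|\partial_tA|\ge\beta\sqrt{|A|}\qquad\text{for all $t$ and all $A$ with $|A|\le n/2$.}\tag{E}
\end{align}
\end{definition}

By Lemma~\ref{LemIso} below, (C) implies (E) with $\beta=\alpha/(2\lambda)$, and we use this value of $\beta$ whenever (C) is assumed. We take $n^{-4}\le\beta\le1$. Each node knows its own cell and the numbers $n$, $L$, $b$, $\lambda$ and $\beta$. The notation $\Ot(\cdot)$ hides a fixed polynomial in $\lambda$, $1/\beta$ and $\log n$.

As an example, take a grid of even side and remove all links that cross a wall running from the center to the middle of one side. Each removed link lies on its own square cycle around the center, and a cycle that crosses a cut does so at least twice. Hence (C) holds with $\alpha=1/2$, although some neighbors are now $\Omega(L)$ hops apart. The same is true for any collection of walls with disjoint systems of cycles, and the collection may change in every slot.

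\subsubsection{Communication cost}
In each slot a node may broadcast one packet of $\Ot(b)$ bits. The packet is received across all of its working links, and the node gets no feedback about which links these were. As in~\cite{DSW}, we do not model interference, and we measure energy by the number of one-hop transmissions.

\subsection{Proposed algorithm}

Let $Q(v,\sigma)$ be the \emph{box} of nodes within distance $\sigma$ of $v$. For a power of two $s$, we cut the array into aligned $s\times s$ blocks, called \emph{$s$-tiles}, which may be truncated at the border. Let $S_*$ be the least power of two that is at least $L$. The algorithm has parameters $J$, $K$, $M$, $H$ and $1/\theta$, all of size $\Ot(1)$, which are fixed in~\eqref{EqPar}. It uses two primitives.

A \emph{flood at scale $S$} from a node $u$ lasts for one \emph{period} of $2MS$ slots and involves only the nodes of $Q(u,2S)$. For each $i\ge1$, until the period ends, a node transmits the message $i$ slots after first receiving it with probability $\min(1,M/i)$. The source acts as if it had received the message just before the period began. We call such floods \emph{fading}. Each flood carries its own label and the cell of its source, and it uses its own independent coins. Messages that a node sends in the same slot share a packet.

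A \emph{call at scale $S$} lasts for one \emph{window} of $K$ periods. The caller floods its message in every period. Each addressee that has heard the message floods a reply in every later period of the window. The call is \emph{answered by $v$} if the caller hears a reply from $v$.

\medskip
\noindent{\bf Probe-and-Commit Algorithm:}
Initially each node $v$ is the \emph{holder} of a token of value $x_v$. For $s=1,2,4,\ldots,S_*/2$ in turn, the following \emph{phase} is run $H$ times. Steps (1)--(4) occupy $r=S_*/s$ windows at scale $s$.
\begin{enumerate}
\item[(1)] Each holder becomes a \emph{sender} or a \emph{receiver} by a fair coin toss. Each sender $u$ draws $T_u$ uniformly from $\{1,\ldots,r\}$.
\item[(2)] \emph{Probing.} For $d=1,\ldots,T_u$, in window $T_u-d+1$, node $u$ makes a $\mathrm{Binomial}(H,1/d)$ number of simultaneous calls. They are addressed to all receivers in its $s$-tile. Let $N_d(v)$ be the number of these calls that are answered by $v$.
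\item[(3)] \emph{Commitment.} If some receiver $v$ satisfies
\begin{align}
\label{EqTest}
\frac1H\sum_{d=1}^m d\,N_d(v)\ge2\theta m\qquad\text{for all }m=1,\ldots,T_u,
\end{align}
then $u$ irrevocably \emph{commits} its token to one such $v$, and is not a holder in later phases.
\item[(4)] \emph{Delivery.} For $d=1,\ldots,r-T_u$, in window $T_u+d$, a committed sender makes a $\mathrm{Binomial}(H,1/d)$ number of calls to $v$ that carry its token.
\item[(5)] \emph{Escalation.} There follows one window at each scale $S=2s,4s,\ldots,S_*$. In it, each committed sender that has not yet had a token-carrying call answered makes $H$ such calls at scale $S$.
\end{enumerate}
A receiver adds a token committed to it to its own token the first time that it hears it, and does not add repeats. After the last phase, each remaining holder sends its token in $H$ floods at scale $S_*$. Every node outputs the sum of the tokens that it hears in these floods, counting each holder once.

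\subsection{Overview of main results}

Our main result, Theorem~\ref{ThmMain}, states that under (C) this algorithm gives every node the exact sum, with high probability, using
\begin{align}
\label{EqMain}
\Ot(\sqrt n)\ \text{slots}\qquad\text{and}\qquad\Ot(1)\ \text{transmissions per node}.
\end{align}
For grids and random geometric graphs with fixed $\alpha$, the hidden factors are polylogarithmic in $n$. Up to these factors neither bound can be improved, even without failures. Opposite corners of the array are at least $(L-1)/3$ hops apart. Moreover, for uniformly random inputs, each node must transmit with probability bounded away from zero, since otherwise the others could not determine its value.

Under the weaker condition (E), Proposition~\ref{PropExpand} gives the same time bound with $\Ot(n^{1.5})$ transmissions. Both results extend to the case in which the condition holds only for the union of the working links over each block of $B$ slots. One treats a block as a slot and repeats each packet throughout the block, at the price of a factor $B$.

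The results have limits. They use the planar geometry, synchronous slots and the obliviousness of the adversary. They do not determine the optimal averaging time for arbitrary sequences of connected graphs. The hidden polynomials are large, and we make no claim about performance at practical network sizes.

\subsection{Related work and comparisons}

On a random geometric graph without failures, standard gossip uses $\Theta(\frac{n^2}{\log n}\log\epsilon^{-1})$ transmissions~\cite{Boyd,DSW}, geographic gossip uses $O(\frac{n^{1.5}}{\sqrt{\log n}}\log\epsilon^{-1})$~\cite{DSW}, and path averaging uses $O(n\log\epsilon^{-1})$~\cite{Path}. Multiscale gossip~\cite{Multi} is also near-linear and, like our algorithm, works through a hierarchy of squares. Lifted chains~\cite{LADA} and momentum~\cite{Oreshkin,Olshevsky} remove the diffusive slowdown on fixed graphs. For time-varying graphs, Kovalev et al.~\cite{Kovalev} proved that the corresponding square-root speedup is unavailable to first-order methods in the worst case, and Dvinskikh et al.~\cite{Wave} recover it when the variation is slow. Condition (C) places no bound on the rate of variation.

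Among methods that tolerate arbitrary variation, linear averaging with Metropolis weights~\cite{NOR} takes $\Ot(n\log\epsilon^{-1})$ slots under (C), by Cheeger's inequality. Coalescing random walks~\cite{Savas} save messages, but also take at least order $n$ time on a grid. Sketches based on minima~\cite{MAS} spread at the speed of a flood, but have size of order $\epsilon^{-2}$. Exact aggregation in general dynamic networks is treated in~\cite{KLO,HK}, with nearly quadratic time bounds for short messages. We know of no published algorithm that averages exactly under (C) or (E) in $n^{1-\delta}$ slots for a fixed $\delta>0$.

Several of our ingredients have precedents. Retransmission with harmonically decaying probability was used for broadcast over unreliable radio links in~\cite{Harmonic}. Deciding at a random time is the classical response to the coordinated attack problem~\cite{VL}, and random intervals were used for summation under node crashes in~\cite{ZYC}. That a large set of nodes must contain a quickly connected pair is a theme of work on temporal graph exploration~\cite{Bastide}. In Section~\ref{SecExpand}, the square-root cancellation of errors is similar in spirit to~\cite{Raz}, and the recovery of an integer from noisy phases follows~\cite{Kitaev}. The counting of records in Lemma~\ref{LemProgress} is a discrete form of Riesz's rising sun lemma.

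\section{Analysis of Floods}
\label{SecFloods}

We assume (E) throughout this section, except in Lemma~\ref{LemIso}, which concerns $G$ alone. A link is \emph{inside} a box if both of its ends are. Put $\Lambda=1225\lambda^2$. Every node has degree at most $49\lambda\le\Lambda$. For $\sigma\ge1$, the box $Q(v,\sigma)$ has at most $\Lambda\sigma^2$ nodes, at most $\Lambda\sigma^2$ links inside it, and at most $\Lambda\sigma$ links leaving it. We set
\begin{align}
\label{EqPar}
\begin{gathered}
c=\frac{\beta}{6\Lambda},\qquad \kappa=\frac{\beta c}{6},\qquad \gamma=\frac{c^2}{9},\qquad J=\Big\lfloor\frac{4\Lambda}{\gamma}\Big\rfloor+1,\qquad K=2J^2,\\
\theta=\frac1{9J^2},\qquad M=\Big\lceil\frac{120\Lambda J^3(2+\log_2n)}{\beta\kappa}\Big\rceil,\qquad H=\big\lceil C_0\theta^{-2}\log n\big\rceil,
\end{gathered}
\end{align}
where $C_0$ is a large constant. All these quantities and their reciprocals are polynomially bounded in $n$, so every union bound below is over polynomially many events. Scales are powers of two not exceeding $S_*$.

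\subsection{Sealed sets}

\begin{lemma}[Isoperimetry of $G$]
\label{LemIso}
\begin{enumerate}
\item[(a)] If $Q(v,\rho)$ contains at least $a$ nodes of $A$ and at least $a$ nodes outside $A$, where $\rho\ge1$, then at least $a/(3\lambda\rho)$ links of $\partial A$ are inside it.
\item[(b)] If $|A|\le n/2$, then $|\partial A|\ge\sqrt{|A|}/(2\lambda)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Call a row or column of cells \emph{mixed} if it meets both $A$ and its complement. Rows and columns induce connected subgraphs. Hence distinct mixed rows contain distinct links of $\partial A$, and likewise for columns.

(a) A row or column of the box has at most $3\lambda\rho$ nodes. If one row lies in $A$ and another lies outside $A$, then all columns are mixed. Otherwise, we may assume by symmetry that no row lies in $A$, and then all rows that meet $A$ are mixed. In both cases the mixed lines cover at least $a$ nodes.

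(b) If $A$ contains a full row of the array, then every column that meets the complement is mixed, and there are at least $n/(2\lambda L)\ge\sqrt n/(2\lambda)$ such columns. The case of a full column is the same. Otherwise, all rows and columns that meet $A$ are mixed, and the product of their numbers is at least $|A|/\lambda$.
\end{IEEEproof}

\begin{definition}
In slot $t$, a set $A$ is \emph{$\mu$-sealed at $v$ up to $\rho$} if, for every integer $1\le\sigma\le\rho$, at most $\mu\sigma$ links of $\partial_tA$ are inside $Q(v,\sigma)$. We say \emph{sealed} when $\mu=\kappa/J$.
\end{definition}

The node $v$ need not belong to $A$, and the property is unchanged when $A$ is replaced by its complement.

\begin{lemma}[Sealed sets are large]
\label{LemGrow}
If $v\in A$ and $A$ is $\kappa$-sealed at $v$ up to $\rho\le S_*$, then $|A\cap Q(v,\rho)|\ge\gamma\rho^2$.
\end{lemma}

\begin{IEEEproof}
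Let $A_j=A\cap Q(v,3j)$. We show by induction that $|A_j|\ge\min\{n/2,\,c^2(j+1)^2\}$ whenever $3j\le\rho$. This holds for $j=0$. Let $3(j+1)\le\rho$, and assume that $|A_j|<n/2$, since otherwise there is nothing to prove. By (E), at least $\beta c(j+1)$ working links leave $A_j$, and they are all inside $Q(v,3j+3)$. At most $3\kappa(j+1)=\beta c(j+1)/2$ of them belong to $\partial_tA$. The others end in $A_{j+1}\setminus A_j$, so
\begin{align*}
|A_{j+1}|-|A_j|\ge\frac{\beta c(j+1)}{2\Lambda}=3c^2(j+1)\ge c^2(2j+3).
\end{align*}
This completes the induction. Now take $j=\lfloor\rho/3\rfloor$, and note that $\gamma\rho^2\le n/2$ because $\rho<2\sqrt n$.
\end{IEEEproof}

A set \emph{separates} two nodes if it contains exactly one of them.

\begin{lemma}[Few sealed compartments]
\label{LemFew}
Let $v_1,\ldots,v_J$ lie in one $S$-tile. Consider a family of at most $J$ sets, each of which is sealed at every $v_i$ up to $S$ in the same slot. Then some two of the $v_i$ are separated by no set of the family.
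\end{lemma}

\begin{IEEEproof}
For each set of the family, take either the set or its complement, whichever contains $v_i$, and let $B_i$ be the intersection of these. The boundary of $B_i$ is contained in the union of their boundaries, so $B_i$ is $\kappa$-sealed at $v_i$. By Lemma~\ref{LemGrow}, it has at least $\gamma S^2$ nodes in $Q(v_i,S)\subseteq Q(v_1,2S)$. If all pairs were separated, the $B_i$ would be disjoint. This would give $J\gamma S^2\le4\Lambda S^2$, contrary to the choice of $J$.
\end{IEEEproof}

\subsection{Flooded regions are sealed}

Besides fading floods, we consider \emph{steady} floods, in which informed nodes transmit in every slot of the period. All statements about fading floods assume (C). We write $F_t$ for the set of nodes that are informed at the start of slot $t$.

\begin{lemma}
\label{LemFlood}
Consider a steady or fading flood at scale $S$ from $u$, and let $t$ be an independent, uniformly random slot of its period.
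\begin{enumerate}
\item[(a)] For each $v\in Q(u,S)$, the probability that $F_t$ is not sealed at $v$ up to $S$ is at most $\eta:=1/(20J^2)$.
\item[(b)] For a fading flood, the expected number of links of $\partial F_t$ inside $Q(u,2S)$ is at most $4\Lambda S/\beta$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Fix a link $e$ inside $Q(u,2S)$. Let $\ell_e$ be the number of slots in which $e$ is on the boundary of the informed set, and let $k_e$ be the number of those slots in which it works. We claim that
\begin{align}
\label{EqLink}
\Exs k_e\le1+\Exs\ell_e/M.
\end{align}
For a steady flood we have $k_e\le1$. For a fading flood, let $q_i$ be the probability that $e$ is on the boundary for at least $i$ slots and works in the $i$th of them. In that slot its informed end transmits with probability $\pi_i=\min(1,M/i)$, independently of the past. If it does, then the other end is informed and $\ell_e=i$. Thus $q_i\pi_i\le\Prob(\ell_e=i)$. Since $\pi_i(1+i/M)\ge1$, we obtain
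\begin{align*}
\Exs k_e=\sum_iq_i\le\sum_i\Prob(\ell_e=i)\,(1+i/M)\le1+\Exs\ell_e/M.
\end{align*}

Now fix a box $Q=Q(v,\sigma)\subseteq Q(u,2S)$ with $1\le\sigma\le2S$. Let $g$ and $w$ be the expected numbers of links inside $Q$ that belong to $\partial F_t$ and to $\partial_tF_t$, respectively. Summing~\eqref{EqLink} over the links inside $Q$ and dividing by the length $2MS$ of the period gives
\begin{align*}
w\le(\Lambda\sigma+g)/M.
\end{align*}
For a steady flood, the term $g$ can be omitted. For a fading flood, we apply (C) to the set $F_t\cap Q$. At most $\Lambda\sigma$ of its boundary links leave $Q$, so $\beta g\le w+\Lambda\sigma$. As $M\ge4/\beta$, the two inequalities imply that $g\le2\Lambda\sigma/\beta$. Taking $Q=Q(u,2S)$ proves (b). For both kinds of flood, it follows that $w\le3\Lambda\sigma/(\beta M)$.

If $F_t$ is not sealed at $v$ up to $S$, then for some power of two $\sigma\le S$, more than $\kappa\sigma/(2J)$ links of $\partial_tF_t$ are inside $Q(v,\sigma)$. By Markov's inequality and a union bound, this has probability at most $(2+\log_2n)\cdot6\Lambda J/(\beta\kappa M)\le\eta$.
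\end{IEEEproof}

\begin{lemma}[Contacts]
\label{LemContact}
Fix $J$ nodes in one $S$-tile.
\begin{enumerate}
\item[(a)] If they all flood at scale $S$ in the same period, then with probability at least $0.95$, some two of them hear each other.
\item[(b)] In every window at scale $S$, there are two of them such that a call from either one is answered by the other with probability at least $1/3$.
\item[(c)] A flood at scale $S_*$, from any source, misses any given node with probability at most $1/10$.
\end{enumerate}
For steady floods, which use no coins, the event in (a) therefore always occurs and the event in (c) never does.
\end{lemma}

\begin{IEEEproof}
(a) In a random slot, with probability at least $1-J^2\eta$, all $J$ informed sets are sealed at all $J$ nodes. By Lemma~\ref{LemFew}, two of the nodes are then separated by none of these sets. Each of the two belongs to its own informed set, and hence so does the other.

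(b) Let $a_j(u,v)$ be the probability that a flood from $u$ in period $j$ of the window reaches $v$, and let $m_j(u,v)=a_j(u,v)a_j(v,u)$. By (a), the sum of $m_j$ over unordered pairs is at least $0.95$. So some pair has $\sum_{j=1}^Km_j\ge0.95K/\binom J2\ge3$. Split the window at the first period where the partial sum reaches $1$. Then both parts have sum at least $1$. The message gets through in the first part with probability at least $1-1/e$, and given this, so does a reply in the second part. Finally, $(1-1/e)^2>1/3$.

(c) Suppose that $F_t$ contains the source $u$ but not $v$, and is sealed at both up to $S_*$. By Lemma~\ref{LemGrow}, both $F_t$ and its complement have at least $\gamma S_*^2$ nodes. Then (E) gives $|\partial_tF_t|\ge\beta\sqrt\gamma\,S_*=2\kappa S_*$. Since $Q(u,S_*)=V$, this contradicts sealedness. So the flood misses $v$ with probability at most $2\eta$.
\end{IEEEproof}

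\section{Analysis for Expanding Networks}
\label{SecExpand}

If only time matters, doubtful handovers need not be settled at all. At scale $s$ there are about $k=(L/s)^2$ tokens, and there is time for about $L/s=\sqrt k$ round trips. A token that is paid in $\sqrt k$ installments loses only a fraction of order $1/\sqrt k$ when its connection breaks. With random signs, $k$ such losses add up to a bounded amount, which can be removed by coding.

\begin{proposition}
\label{PropExpand}
Under (E), there is an algorithm with which all nodes output $X$ after $\Ot(\sqrt n)$ slots, with high probability.
\end{proposition}

\begin{IEEEproof}
We first describe the algorithm. Let $b'=b+\lceil\log_2n\rceil$. A token is now a vector in $(\mathbb R/\mathbb Z)^{b'}$, and node $v$ starts with the coordinates $2^{-j}x_v \bmod 1$, for $j=1,\ldots,b'$. We run $H$ phases at each scale $s=1,2,\ldots,S_*/2$. In a phase, let $R=H^2S_*/s$. The phase lasts for $J^2R$ periods, in each of which every holder sends one steady flood at scale $s$.

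At the start of the phase, holders become senders or receivers by fair coin tosses. A sender $u$ lifts its token to a real vector $a_u$ by replacing each coordinate $z\in[0,1)$ with $z-1$ with probability $z$. Thus $\Exs a_u=0$ and $\|a_u\|_\infty\le1$. For each receiver $v$ in its $s$-tile, it keeps a counter $c_{uv}$, initially zero, and it floods $a_u$ together with its nonzero counters. The receiver keeps the largest value $d_{uv}$ of $c_{uv}$ that it has heard, also initially zero, and floods these values. After each period, $u$ goes through the receivers of its tile that it heard in that period. It increments $c_{uv}$ if $v$ reported $d_{uv}=c_{uv}$ and $\sum_{v'}c_{uv'}<R$.

At the end of the phase, $v$ adds $d_{uv}a_u/R$ to its token. Node $u$ keeps $(R-\sum_vc_{uv})a_u/R$, and it ceases to be a holder if $\sum_vc_{uv}=R$. After the last phase, the remaining tokens are flooded at scale $S_*$. They reach all nodes by Lemma~\ref{LemContact}(c).

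Next we bound the number of holders. Suppose that an $s$-tile has at least $J$ holders, and fix $J$ of them. By Lemma~\ref{LemContact}(a), some two of them, determined by the link sequence, hear each other in at least $2R$ periods. With probability $1/2$, one of the two is a sender $u$ and the other is a receiver $v$. In the first of any two such periods $v$ learns $c_{uv}$, and in the second it reports back. So $c_{uv}$ increases at least once for every two such periods, until $u$ has paid all $R$ installments. Thus the tile loses a holder with probability at least $1/2$ in each phase. By a Chernoff bound and induction on $s$, with high probability every $s$-tile has at most $4J$ holders when scale $s$ begins and fewer than $J$ when it ends. Each node then relays $\Ot(1)$ floods at a time.

It remains to bound the error. We condition on the roles, and assume that these bounds on the holders are met. All counters are then determined, because they do not depend on the values. Since $0\le c_{uv}-d_{uv}\le1$, a phase changes the sum of the tokens by $-\sum_ue_ua_u$ modulo $1$, where the numbers $e_u\in[0,4J/R]$ are fixed. There are at most $4J(S_*/s)^2$ senders, so
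\begin{align*}
\sum_ue_u^2\le4J\Big(\frac{S_*}{s}\Big)^2\Big(\frac{4J}{R}\Big)^2=\frac{64J^3}{H^4}.
\end{align*}
Over all $H\log_2S_*$ phases, these sums total at most $H^{-2}$. Each $a_u$ has mean zero given the earlier lifts. By Azuma's inequality, the total error in a coordinate exceeds $1/8$ with probability at most $2e^{-H^2/128}$. Keeping $O(\log n)$ binary digits per coordinate adds less than $1/8$ to the error, and it makes the packets $\Ot(b)$ bits long.

Thus every node knows $2^{-j}X \bmod 1$ to within less than $1/4$, for each $j$. Given $X \bmod 2^{j-1}$, the two possible values of this quantity differ by $1/2$, so $X\bmod2^j$ is determined. As $X<2^{b'}$, this recovers $X$. Each phase takes $J^2R\cdot2Ms=\Ot(S_*)$ slots, and there are $\Ot(1)$ phases.
\end{IEEEproof}

\section{Analysis for Cut-Preserving Failures}
\label{SecMain}

Installments keep all nodes transmitting all the time. The probe-and-commit algorithm allows each sender only $\Ot(1)$ calls per phase. We now assume (C), use fading floods, and analyze this algorithm in three steps.
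\begin{enumerate}
\item We show that senders commit often enough, and that for each pair of nodes only one of the $r$ possible commitment times is unsafe.
\item We show that, of the roughly $(S/s)^2$ nearby pairs of holders in an $S$-tile, only $\Ot(S/s)$ cannot communicate at scale $S$.
\item We multiply $1/r=s/S_*$ by $\Ot(S/s)$, and conclude that each tile has only $\Ot(1)$ unsettled handovers at every stage of the escalation.
\end{enumerate}
Until the final subsection, we consider one phase at scale $s$. We condition on the past, which fixes the set of holders, and we assume that each $s$-tile has at most $4J$ of them.

\subsection{Choosing the time of commitment}

For holders $u$ and $v$ in the same $s$-tile, let $p_j=p_j(u,v)$ be the probability that a call from $u$ to $v$ in window $j$ is answered by $v$. These numbers are determined by the link sequence. They are the same for probing and for delivery, because distinct floods do not interact. We call a window $T$ \emph{$\mu$-good} for $(u,v)$ if
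\begin{align*}
p_{T-m+1}+\cdots+p_T\ge\mu m\qquad\text{for all }m=1,\ldots,T.
\end{align*}
A sender $u$ is \emph{unlucky} if, for some holder $v$ in its tile, $T_u$ is the last $\theta$-good window for $(u,v)$. Holders are unlucky independently of each other, each with probability at most $4J/r$.

\begin{lemma}
\label{LemTiming}
With high probability, the following hold for every sender $u$.
\begin{enumerate}
\item[(a)] If $T_u$ is $3\theta$-good for $(u,v)$ for some receiver $v$, then $u$ commits.
\item[(b)] If $u$ commits and is not unlucky, then one of its calls in step (4) is answered.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Fix the roles, a pair $(u,v)$, the value $T=T_u$, and $m\le T$. The left side of~\eqref{EqTest} is a sum of independent variables. For each $d\le m$ there are $H$ of them, each equal to $d/H$ with probability $p_{T-d+1}/d$ and to zero otherwise. The sum has mean $p_{T-m+1}+\cdots+p_T$ and variance at most $m^2/H$, and its terms are at most $m/H$. By Bernstein's inequality, it differs from its mean by $\theta m$ or more with probability at most $2e^{-\theta^2H/3}$. Hence, with high probability, the test~\eqref{EqTest} is passed whenever $T_u$ is $3\theta$-good, and it is passed only if $T_u$ is $\theta$-good. This proves (a).

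For (b), suppose that $u$ commits to $v$ in a $\theta$-good window $T$ and is not unlucky. Then there is a later $\theta$-good window $T'$. Applying its defining property with $m=T'-T$ gives
\begin{align*}
\sum_{d=1}^{m}\frac{p_{T+d}}{d}\ge\frac1m\sum_{d=1}^mp_{T+d}\ge\theta.
\end{align*}
The delivery calls use fresh coins. So the probability that none of them is answered is at most $\prod_{d\le m}(1-p_{T+d}/d)^H\le e^{-\theta H}$.
\end{IEEEproof}

\begin{lemma}
\label{LemProgress}
In an $s$-tile with at least $J$ holders, some sender commits with probability at least $\theta/2$.
\end{lemma}

\begin{IEEEproof}
Fix $J$ of the holders. By Lemma~\ref{LemContact}(b), some pair $(u,v)$ of them has $p_j\ge1/3$ in at least $2r/J^2$ windows, and so $\sum_jp_j\ge6\theta r$. Let $W_T=\sum_{j\le T}(p_j-3\theta)$, with $W_0=0$. Window $T$ is $3\theta$-good exactly when $W_T\ge W_{T'}$ for all $T'<T$. The running maximum of $W$ increases only in such windows, and by at most $1$ each time. Since $W_r\ge3\theta r$, there are at least $3\theta r$ such windows. So with probability at least $3\theta/4$, node $u$ is a sender, $v$ is a receiver and $T_u$ is $3\theta$-good. The claim follows from Lemma~\ref{LemTiming}(a).
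\end{IEEEproof}

\subsection{Counting blocked pairs}

Let $\mathcal P$ be the set of ordered pairs of distinct holders that share an $s$-tile. Each $s$-tile contains at most $16J^2$ such pairs. Fix a scale $S\ge2s$ and a period at that scale. A pair $(u,v)\in\mathcal P$ is \emph{blocked} if a flood at scale $S$ from $u$ in this period misses $v$ with probability at least $1/2$. This property depends only on the link sequence. A fixed wall would block a number of pairs proportional to its length. The next lemma shows that no time-varying pattern of failures can do much more.

\begin{lemma}
\label{LemBlocked}
Each $S$-tile contains $\Ot(S/s)$ blocked pairs.
\end{lemma}

\begin{IEEEproof}
All pairs in this proof lie in the given $S$-tile, and ``sealed'' means sealed up to $S$. Consider a flood at scale $S$ from a node $u$ of the tile. Say that $F_t$ \emph{splits} a pair $(y,z)\in\mathcal P$ if it separates $y$ from $z$ and is sealed at both.

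We first bound the number of pairs that one flood splits. If $F_t$ splits $(y,z)$, then by Lemma~\ref{LemGrow}, both $F_t$ and its complement have at least $\gamma s^2$ nodes in $Q(y,2s)$. By Lemma~\ref{LemIso}(a), at least $\gamma s/(6\lambda)$ links of $\partial F_t$ are inside $Q(y,2s)$, which is contained in $Q(u,2S)$. A given link is inside $Q(y,2s)$ only for nodes $y$ in at most $25$ of the $s$-tiles, and so for at most $400J^2$ pairs. By Lemma~\ref{LemFlood}(b), the expected number of pairs that are split in a random slot is at most
\begin{align*}
N_0:=400J^2\cdot\frac{6\lambda}{\gamma s}\cdot\frac{4\Lambda S}{\beta}=\Ot(S/s).
\end{align*}

Suppose that the number $\Phi$ of blocked pairs exceeds $4J^2N_0$. Draw blocked pairs $(u_i,v_i)$, for $i=1,\ldots,J-1$, independently and uniformly. Draw independent floods $F^i$ from the $u_i$, each conditioned on missing $v_i$, and draw a uniformly random slot $t$. For a single flood, this conditioning at most doubles probabilities and expectations of nonnegative variables.

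By Lemma~\ref{LemFlood}(a), the probability that some $F^i_t$ is not sealed at some $u_j$ or $v_j$ is at most $2J^2\cdot2\eta=1/5$. For $i\ne j$, the pair $(u_j,v_j)$ is independent of $F^i$ and $t$. So the probability that some $F^i_t$ splits some $(u_j,v_j)$ with $j\ne i$ is at most $J^2\cdot2N_0/\Phi<1/2$. Hence there is an outcome in which all the sets $F^i_t$ are sealed at all the chosen nodes, and $F^i_t$ separates $u_j$ from $v_j$ if and only if $i=j$.

In this outcome, partition the chosen nodes according to membership in $F^1_t$, then refine the partition by $F^2_t$, and so on. Before step $j$, the nodes $u_j$ and $v_j$ are in the same class, and after it they are not. So the final partition has at least $J$ classes. Taking one node from each of $J$ classes contradicts Lemma~\ref{LemFew}.
\end{IEEEproof}

\begin{lemma}[Escalation]
\label{LemEscalate}
With high probability, every committed token reaches its receiver by the end of the phase, and at each scale $S$ of step (5), each $S$-tile contains $\Ot(1)$ callers.
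\end{lemma}

\begin{IEEEproof}
Call a holder $u$ \emph{obstructed at scale $S$} if there is a $v$ such that, in the escalation window at scale $S$, either $(u,v)$ is blocked in the first period or $(v,u)$ is blocked in the second. The obstructed holders are determined before any coin of the phase is tossed. By Lemma~\ref{LemBlocked}, each $S$-tile has $\Ot(S/s)$ of them. The expected number of these that are unlucky is at most
\begin{align*}
\Ot(S/s)\cdot\frac{4J}{r}=\Ot(S/S_*)\le\Ot(1).
\end{align*}
By a Chernoff bound, with high probability each $S$-tile has $\Ot(1)$ senders that are both unlucky and obstructed at scale $S$.

If a caller is not obstructed at scale $S$, then each of its $H$ calls at that scale is answered independently with probability at least $1/4$. So with high probability it makes no calls at larger scales. Together with Lemma~\ref{LemTiming}(b), this shows that every caller at scale $2S$ is unlucky and obstructed at scale $S$. A $2S$-tile consists of at most four $S$-tiles, and so it contains $\Ot(1)$ callers. At the first scale, $2s$, a tile has at most $16J$ holders in all. Finally, no holder is obstructed at scale $S_*$, by Lemma~\ref{LemContact}(c). Hence every committed token is delivered.
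\end{IEEEproof}

\subsection{Averaging time and energy}

\begin{theorem}
\label{ThmMain}
For every sequence of link failures that satisfies (C), the probe-and-commit algorithm stops after $\Ot(\sqrt n)$ slots. With high probability, every node outputs the exact sum $X$ and transmits $\Ot(1)$ messages of $O(b+\log n)$ bits each.
\end{theorem}

\begin{IEEEproof}
We claim that, with high probability, each $s$-tile has at most $4J$ holders throughout scale $s$ and fewer than $J$ at its end. For $s=1$, a tile starts with at most $\lambda\le4J$ holders, and no node ever becomes a holder again. While a tile has at least $J$ holders, each phase removes one with conditional probability at least $\theta/2$, by Lemma~\ref{LemProgress}. At most $3J+1$ removals are needed, and $H\theta/2\ge4C_0J^2\log n$. By a Chernoff bound, $H$ phases suffice. Each $2s$-tile then starts with fewer than $4J$ holders, and the claim follows by induction.

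The hypothesis of Lemmas~\ref{LemTiming}--\ref{LemEscalate} therefore holds in every phase. By Lemma~\ref{LemEscalate}, each committed token is added to the token of its receiver exactly once. Receivers do not commit in the same phase, so after every phase the tokens of the holders sum to $X$. After the last phase, fewer than $4J$ holders remain. By Lemma~\ref{LemContact}(c), the $H$ final floods of a holder all miss a given node with probability at most $10^{-H}$. Thus every node outputs $X$.

A phase takes $2KMS_*$ slots for steps (1)--(4) and at most $4KMS_*$ slots for step (5). There are $H\log_2S_*$ phases and one final period, and $S_*<2\sqrt n$. This proves the time bound.

Finally, we count messages. With high probability, a sender makes $O(H\log n)$ calls in a phase, and each call consists of at most $K(1+4J)$ floods. A node takes part in a flood at scale $S$ only if the source lies in one of $25$ nearby $S$-tiles, and a caller and its addressees lie in the same tile. By the bound on holders and Lemma~\ref{LemEscalate}, each node takes part in $\Ot(1)$ floods in the whole execution. In each of them its expected number of transmissions is at most $\sum_{i\le2MS}\min(1,M/i)=O(M\log n)$, and a Chernoff bound gives the same order with high probability. Each message contains a constant number of identifiers, cells and labels, and at most one partial sum.
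\end{IEEEproof}

\begin{corollary}
\label{CorRGG}
Fix $\alpha>0$ and $c_1\ge4$. Let $G$ be the square grid, or the random geometric graph on $n$ uniform points in the unit square with radius $\varrho=c_1\sqrt{\log n/n}$. With probability tending to one over the positions, the following holds for every sequence of $\alpha$-cut-preserving failures. All nodes compute the exact average, with high probability, in $\sqrt n\,(\log n)^{O(1)}$ slots and with $n(\log n)^{O(1)}$ radio transmissions.
\end{corollary}

\begin{IEEEproof}
For the grid, take $\lambda=1$. For the random graph, take $L=\lceil\sqrt5/\varrho\rceil$. Points in the same cell or in cells sharing a side are within Euclidean distance $\sqrt5/L\le\varrho$, and so they are linked. For large $n$, linked points are at cell distance at most $\lceil\varrho L\rceil\le3$. The expected number of points in a cell is $(c_1^2/5-o(1))\log n$. By Chernoff and union bounds, with probability tending to one, every cell contains between $1$ and $O(\log n)$ points. Theorem~\ref{ThmMain} now applies, with $\lambda$ and $1/\beta$ of order $\log n$.
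\end{IEEEproof}

\section{Conclusions}

We have shown that exact averaging in a planar sensor network is almost as cheap under adversarial, cut-preserving link failures as it is over a fixed spanning tree. Geography is used only to limit the extent of floods and to decide which tokens may merge. No route is ever built, and no node needs to know which of its links work.

Both algorithms depend on a balance that is special to two dimensions. The number of round trips available at scale $s$ is about $L/s$. This is also the square root of the number of tokens, and the number of tokens along a wall. In three dimensions the latter two quantities are larger than the first, and our arguments do not give optimal time. We also do not know whether the two bounds in~\eqref{EqMain} can be achieved together under (E) alone, against an adversary that observes the execution, or when the nodes move.

\end{document}
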